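\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Reg}{\mathcal{R}}

\title[K\"ahlerity from approximate or partial data at infinity]{K\"ahlerity of shrinking gradient Ricci solitons from approximate or partial data at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kotschwar showed that a shrinking gradient Ricci soliton asymptotic to a regular K\"ahler cone is K\"ahler near infinity. We strengthen this in two ways. In any dimension, if the cone is K\"ahler up to an error $\epsilon$, then the end is K\"ahler up to an error $\epsilon^{c/\log\log(1/\epsilon)}$, and this modulus is optimal. For complete solitons of dimension four, neither a cone nor a curvature bound need be assumed. If the curvature is asymptotically of K\"ahler type on some set of positive upper density, the soliton is the Gaussian or the Feldman--Ilmanen--Knopf soliton.
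\end{abstract}
\maketitle

\section{Introduction}
A \emph{shrinking gradient Ricci soliton}, or \emph{shrinker}, is a connected Riemannian manifold $(M^n,g)$ with a function $f$ such that
\begin{equation}\label{eq:sol}
\Rc+\nabla\nabla f=\tfrac12 g,\qquad R+|\nabla f|^2=f.
\end{equation}
We write $X=\nabla f$ and $r=2\sqrt f$, and regard the curvature tensor as a two-form $\Omega$ with values in $\mathfrak{so}(TM)$.

Shrinkers are the basic models for singularities of the Ricci flow. One step toward their classification is to decide how much of a noncompact shrinker can be read off at infinity. The best understood case is that of a \emph{regular cone}, the metric $g_c=dr_c^2+r_c^2g_\Sigma$ on $(0,\infty)\times\Sigma$ with $\Sigma$ closed. Let $\Theta_\lambda$ be the dilation of the cone by $\lambda$.

\begin{definition*}
An end of $M$ is \emph{asymptotic to $g_c$} if it can be identified with $(a,\infty)\times\Sigma$ so that $\lambda^{-2}\Theta_\lambda^*g\to g_c$ in $C^2_{\mathrm{loc}}$ as $\lambda\to\infty$. Such an end is \emph{$K$-bounded} if it contains a closed neighborhood of infinity, with boundary $\{r=K\}$, on which $r$ is a proper submersion onto $[K,\infty)$ and $r^{2+j}|\nabla^j\Omega|\le K$ for $j=0,1,2$.
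\end{definition*}

Every asymptotically conical end of a shrinker is $K$-bounded for some $K$, and Kotschwar and Wang \cite{KW} proved that near infinity it is determined by its cone. Kotschwar \cite{K1} proved that if the cone is K\"ahler, then so is a neighborhood of infinity in the end, and so is all of $M$ when $M$ is complete. This places the shrinker in the K\"ahler theory, where much more is known \cite{CDS,LW3,LZ}. His hypothesis is restrictive in two respects: the cone must be exactly K\"ahler, and an entire end must converge to it. We relax each of these.

Let $J_c$ be any smooth, dilation-invariant, orthogonal almost complex structure on the cone. It is the limit of an orthogonal almost complex structure $J$ on the end with $\nabla_XJ=0$; see Section \ref{ssec:J}. We measure their failure to be K\"ahler by
\[
\epsilon^2=\frac{1}{\vol\Sigma}\int_{\{r_c=1\}}\sum_{j=1}^3|\nabla^jJ_c|^2,\qquad
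\mathfrak d(\rho)^2=\sup_{\rho'\ge\rho}\frac{1}{\vol\{r=\rho'\}}\int_{\{r=\rho'\}}r^2|\nabla J|^2 .
\]

\begin{theorem}\label{thm:stab}
\textup{(a)} Given $n$ and $K$, there are $r_*,\epsilon_*>0$ with the following property. If a $K$-bounded end of an $n$-dimensional shrinker is asymptotic to $g_c$, and $\epsilon\le\epsilon_*$, then
\[
\mathfrak d(r_*)\le\exp\left(-\frac1{20}\,\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\right).
\]
The right side is interpreted as $0$ when $\epsilon=0$.

\textup{(b)} For $n=4$ and some $K$, there is a sequence of such ends and structures with $0<\epsilon_k\to0$ such that, for each $\rho\ge K$ and all large $k$,
\[
\mathfrak d_k(\rho)\ge\exp\left(-C(\rho)\,\frac{\log(1/\epsilon_k)}{\log\log(1/\epsilon_k)}\right).
\]
\end{theorem}

The case $\epsilon=0$ is the K\"ahlerity near infinity proved in \cite{K1}, and as there, completeness is not assumed. By (b), only the constant in the exponent can be improved. In particular, no H\"older estimate holds. The metrics in (b) are K\"ahler for a different complex structure, so (b) concerns the estimate for the given $J$.

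In dimension four, completeness can replace every assumption of convergence. For $x\in M$ put
\[
\kappa(x)=\min_J\Big(r^2\big|[\Omega,J]\big|+r^3\big|[\nabla\Omega,J]\big|\Big),
\]
where $J$ ranges over the orthogonal complex structures of the vector space $T_xM$. This is an algebraic function of $r$, $\Omega$ and $\nabla\Omega$ at $x$, and it vanishes for K\"ahler metrics.

\begin{theorem}\label{thm:four}
Let $(M^4,g,f)$ be a complete shrinker. Suppose that there are $\delta>0$, $r_i\to\infty$ and $\epsilon_i\to0$ such that
\begin{equation}\label{eq:hyp}
\vol\{x: r(x)\le r_i,\ \kappa(x)\le\epsilon_i\}\ge\delta r_i^4 .
\end{equation}
Then $M$ is K\"ahler and asymptotic to a regular cone. It is the Gaussian shrinker on $\CC^2$ or the Feldman--Ilmanen--Knopf shrinker \cite{FIK} on the blow-up of $\CC^2$ at a point.
\end{theorem}

No curvature bound is assumed, even on the sets in \eqref{eq:hyp}. The hypothesis holds if $M$ is asymptotic in $C^3$ to a K\"ahler cone along a sector, however thin. It is enough that, for one sequence $x_i\to\infty$ and some $\theta>0$, the metrics $r(x_i)^{-2}g$ on $B(x_i,\theta r(x_i))$ converge in $C^3$ to a K\"ahler metric on an open four-manifold. Earlier descriptions of four-dimensional shrinkers at infinity assume bounded scalar curvature \cite{MW2} or a global K\"ahler structure \cite{LW3}. The rigidity theorem of \cite{LYZ} assumes pointed Gromov--Hausdorff closeness to the model.

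We do not prove an analogue of Theorem \ref{thm:four} for $n\ge6$. There the cone of a K\"ahler shrinker can be singular away from its vertex, as for the product of the Feldman--Ilmanen--Knopf shrinker with $\CC$. Our argument works by excluding such singularities.

For Theorem \ref{thm:stab}(a), proved in Section \ref{sec:stab}, we use Kotschwar's prolonged system \cite{K2,K1}. We replace the Carleman estimates of \cite{KW} by one monotone energy with a \emph{bounded} weight, so that the data on the cone enter as a boundary term. Radial energies of this kind go back to Kato \cite{Ka}, and Bernstein \cite{Be} gave an elliptic treatment of unique continuation on conical ends. Part (b) is proved in Section \ref{sec:sharp}. For Theorem \ref{thm:four}, we show in Section \ref{sec:cone}, using the theory of Bamler \cite{Ba} and Li--Wang \cite{LW1,LW2}, that the smooth part of the link at infinity has zero lower volume density at each of its boundary points. In Section \ref{sec:global} we show that a K\"ahler component with nonempty boundary would have a boundary point of positive density.

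\section{Approximate K\"ahlerity near spatial infinity}\label{sec:stab}
In this section $C$ and the constants implicit in $O(\cdot)$ depend only on $n$ and $K$. We work on $\{r\ge r_0\}$, where $r_0=r_0(n,K)$ is large.

\subsection{The almost complex structure $J$}\label{ssec:J}
By \cite[Proposition 2.1]{KW}, we may identify a neighborhood of infinity with a subset of the cone so that $X=\frac12r_c\partial_{r_c}$ and the following holds. The metrics $g_\tau=\tau\Theta^*_{1/\sqrt\tau}g$ solve $\partial_\tau g_\tau=2\Rc(g_\tau)$ for $0<\tau\le1$, and $g_\tau\to g_c$ and $\tau\Theta^*_{1/\sqrt\tau}r^2\to r_c^2$ locally smoothly as $\tau\to0$.

As in \cite{K1}, solve $\partial_\tau J_\tau=[J_\tau,\Rc(g_\tau)]$ with $J_0=J_c$. Then $J_\tau$ is a $g_\tau$-orthogonal almost complex structure. Put $J=J_1$. Uniqueness for this ODE gives $J_\tau=\Theta^*_{1/\sqrt\tau}J$. Differentiating at $\tau=1$ and using $\nabla X=\frac12-\Rc$, we get
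\[
[J,\Rc]=-\mathcal L_XJ=-\nabla_XJ+[J,\Rc].
\]
So $\nabla_XJ=0$, and parallel transport along $X$ extends $J$ to $\{r\ge K\}$.

\subsection{The prolonged system}
Let $A=\nabla J$, $B=\nabla\nabla J$, $P=[\Omega,J]$, $Q=[\nabla\Omega,J]$, and
\[
\bU=(r^2P,\,r^3Q),\qquad \bY=(rA,\,r^2B).
\]
Write $\Delta_f=\Delta-\nabla_X$. The next lemma is a stationary form of the system in \cite{K1}.

\begin{lemma}\label{lem:sys}
We have $|\Delta_f\bU|+|\nabla_X\bY|\le Cr^{-2}(|\bU|+r|\nabla\bU|+|\bY|)$.
\end{lemma}
\begin{proof}
On a shrinker $\dv\Omega=\iota_X\Omega$, and $\Delta_f\Omega_{ij}-\Omega_{ij}$ is a linear combination of $R_{ijkl}\Omega_{kl}$ and $[\Omega_{ik},\Omega_{jk}]$. For any tensor $T$, the difference $\Delta_f\nabla T-\nabla\Delta_fT-\frac12\nabla T$ is a trace of the action of $\Omega$ on $\nabla T$. So $\Delta_f\nabla\Omega-\frac32\nabla\Omega$ consists of brackets $[\Omega,\nabla\Omega]$ and of terms in which the curvature or its derivative acts only on the form indices of $\nabla\Omega$ or $\Omega$. Take brackets with $J$, and use the Jacobi identity and $\nabla_XJ=0$. This gives
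\begin{align*}
\Delta_fP-P&=\Omega*P+\nabla\Omega*A+\Omega*B,\\
\Delta_fQ-\tfrac32Q&=\Omega*Q+\nabla\Omega*P+\nabla^2\Omega*A+\nabla\Omega*B.
\end{align*}
Differentiating $\nabla_XJ=0$ once and twice, and using $\iota_XP=\operatorname{tr}Q$, gives
\begin{equation}\label{eq:ode}
\nabla_XA+\tfrac12A=\Omega*A+\operatorname{tr}Q,\qquad
\nabla_XB+B=\Omega*B+\nabla\Omega*A+\nabla\operatorname{tr}Q.
\end{equation}
Finally, $\Delta_fr^j=-\frac j2r^j+O(r^{j-2})$ and $Xr^j=\frac j2r^j+O(r^{j-4})$. Hence the terms with constant coefficients cancel in the equations for $\bU$ and $\bY$.
\end{proof}

Put $s=\log r$, $a=r^2/2$ and $\ell=|\nabla r|^2=1-R/f$. The field $Z=2X/\ell$ satisfies $Zs=1$, and a prime will denote $\nabla_Z$ or $d/ds$. Give the level sets of $s$ the metrics $\gamma$ induced by $r^{-2}g$. Let $D$ be the restriction of $\nabla$ to their tangent directions, with the new index measured by $\gamma$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dV_\gamma/\vol\Sigma)$ on a level set, and put
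\[
\mathcal Av=-\dv_\gamma(\ell^{-1}Dv),\qquad \mathcal D(v)=\langle\mathcal Av,v\rangle=\|\ell^{-1/2}Dv\|^2 .
\]
The quantities $\ell-1$, $\ell'$ and $D\ell$ are $O(r^{-4})$, and the level sets have $g$-mean curvature $O(r^{-1})$. Splitting $\Delta$ into its normal and tangential parts therefore gives
\begin{equation}\label{eq:cyl}
\ell^{-1}r^2\Delta_fv=v''-av'-\mathcal Av+O(|v'|+|Dv|).
\end{equation}
On tangent vectors $\mathcal L_Zg=2\ell^{-1}(g-2\Rc)$, so $\mathcal L_Z\gamma=O(r^{-2})$. For a $\gamma$-unit vector $Y$ we have $\Omega(Z,Y)=2\ell^{-1}\dv\Omega(Y)=O(r^{-2})$. Consequently
\begin{equation}\label{eq:var}
\begin{split}
(\|v\|^2)'&=2\langle v,v'\rangle+O(r^{-2})\|v\|^2,\\
\mathcal D(v)'&=2\langle\mathcal Av,v'\rangle+O(r^{-2})\big(\mathcal D(v)+\|v\|^2\big).
\end{split}
\end{equation}
Also, the $\gamma$-volumes of the level sets are comparable to $\vol\Sigma$.

We need the boundary values. As $s\to\infty$, the rescalings of $\bU$ and $\bY$ converge smoothly to the corresponding tensors of $(g_c,J_c)$, which are parallel along rays. Since $P$ is the antisymmetrization of $B$ and $Q=\nabla P-[\Omega,A]$,
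\begin{equation}\label{eq:inf}
\lim_{s\to\infty}\|\bU'\|=0,\qquad \lim_{s\to\infty}(\|\bU\|+\|\bY\|)\le C\epsilon .
\end{equation}
By \eqref{eq:ode}, $|(rA)'|\le Cr^{-2}(1+r|A|)$. If $\epsilon\le1$, integration from infinity gives $\|rA\|\le C$. Since $|D\bU|\le C(1+r|A|)$, it follows that
\begin{equation}\label{eq:inner}
\mathcal D(\bU)\le C\quad\text{at } s_0=\log r_0 .
\end{equation}

\subsection{A monotone energy}
Let $\Lambda=\Lambda(n,K)$ be large, assume $r_0^2\ge\max(\Lambda,8)$, and set $\beta=\exp(-\Lambda r^{-2})\in[e^{-1},1]$. For a parameter $k\ge1$, define $\lambda(s)>0$ and $\Phi(s)$ by
\[
\lambda^2+a\lambda=k^2\beta^2,\qquad \Phi(s)=\int_{s_0}^s\lambda .
\]
Then $\lambda\le\min(k,k^2/a)$, and differentiating the defining equation gives $|\lambda'|\le6\lambda$. In particular
\begin{equation}\label{eq:Phi}
\Phi(\infty)\le\tfrac k2\log(2k)+\tfrac k2 .
\end{equation}

\begin{proposition}\label{prop:energy}
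If $\epsilon\le1$, then for all $k\ge1$ and $s\ge s_0$,
\[
\|\bY(s)\|\le Ce^{-\Phi(s)}\big(1+ke^{\Phi(\infty)}\epsilon\big).
\]
\end{proposition}
\begin{proof}
Let $v=e^\Phi\bU$, $y=e^\Phi\bY$ and $\mathcal S=\|v'\|^2+k^2\|v\|^2+\mathcal D(v)+\|y\|^2$. By Lemma \ref{lem:sys} and \eqref{eq:cyl},
\[
v''-\mathcal Av+k^2\beta^2v=(a+2\lambda)v'+E_1,\qquad y'=\lambda y+E_2,
\]
where $\|E_1\|^2\le C\mathcal S$ and $\|E_2\|^2\le Cr^{-4}\mathcal S$. The term $\lambda'v$ is included in $E_1$, and $C$ is independent of $k$ and $\Lambda$. Define
\[
\mathcal E=\beta^{-1}\big(\|v'\|^2-\mathcal D(v)\big)+\beta\big(k^2\|v\|^2+\|y\|^2\big).
\]
Using \eqref{eq:var} and $\beta'=2\Lambda r^{-2}\beta$, we obtain
\begin{align*}
\mathcal E'\ge{}&2\beta^{-1}\big((a+2\lambda)\|v'\|^2+\langle E_1,v'\rangle\big)-Cr^{-2}\mathcal S\\
&+2\Lambda r^{-2}\Big(\beta^{-1}\big(\mathcal D(v)-\|v'\|^2\big)+\beta\big(k^2\|v\|^2+\|y\|^2\big)\Big).
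\end{align*}
Now $2\langle E_1,v'\rangle\ge-a\|v'\|^2-Cr^{-2}\mathcal S$ and $a\ge4\ge4\Lambda r^{-2}$. Thus
\[
\mathcal E'\ge(2e^{-1}\Lambda-C)r^{-2}\mathcal S\ge r^{-2}\mathcal S
\]
once $\Lambda$ is large. By \eqref{eq:inf} and \eqref{eq:inner},
\[
\int_{s_0}^\infty r^{-2}\mathcal S\,ds\le\mathcal E(\infty)-\mathcal E(s_0)\le C\big(1+k^2e^{2\Phi(\infty)}\epsilon^2\big).
\]
Since $(\|y\|^2)'\ge-Cr^{-2}\mathcal S$, integration from $s$ to $\infty$ bounds $\|y(s)\|^2$ by the same expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}(a)]
Let $r_*=2r_0$ and $k\ge r_*^2$. On $[r_0,r_*]$ we have $\lambda+a\le3k/2$, and hence $\lambda\ge k/12$. So $\Phi\ge k/18$ wherever $r\ge r_*$. For large $k$, \eqref{eq:Phi} and Proposition \ref{prop:energy} give
\[
\mathfrak d(r_*)\le Ce^{-k/18}(1+k^k\epsilon).
\]
If $\epsilon=0$, let $k\to\infty$. Otherwise take $k=\log(1/\epsilon)/\log\log(1/\epsilon)$. Then $k^k\epsilon\le1$, and $2Ce^{-k/18}\le e^{-k/20}$ when $\epsilon_*$ is small.
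\end{proof}

\section{Optimality of the modulus}\label{sec:sharp}
We perturb the Gaussian shrinker by a spherical harmonic of high degree, taking care that the low frequencies created by the nonlinearity do not reach the cone.

Let $(I,\omega_0)$ be the standard K\"ahler structure of $\CC^2$. Write $|z|=e^t$ and $X=\frac12\partial_t$, and work on $t\ge t_0=\log4$. All functions in this section are invariant under $z\mapsto e^{i\theta}z$. Suppose that $\omega=\omega_0+2i\partial\bar\partial\varphi$ is positive and
\begin{equation}\label{eq:MA}
\log(\omega^2/\omega_0^2)=X\varphi-\varphi .
\end{equation}
Then $X=\nabla f$ for $f=\frac14|z|^2+X\varphi$, and applying $i\partial\bar\partial$ to \eqref{eq:MA} gives the first equation in \eqref{eq:sol}. With $\varphi=|z|^2u$, equation \eqref{eq:MA} reads
\[
Lu:=u_{tt}-bu_t+(\Delta_{S^3}+8)u=\mathcal Q(\partial^2\varphi),\qquad b=\tfrac12e^{2t}-6\ge\tfrac18e^{2t}.
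\]
Here $\partial^2$ is the Euclidean Hessian, and $\mathcal Q$ is analytic near $0$ and vanishes there to second order.

Let $k$ be a large integer and $\nu=4k(k+1)-8$. Let $Y$ be an invariant spherical harmonic of degree $2k$ with unit $L^2$ norm, so that $(\Delta_{S^3}+8)Y=-\nu Y$. Constants below are independent of $k$.

\subsection{The weight}
For bounded $h$, the function
\[
\mathcal Gh(t)=\int_t^\infty\!\!\int_{t_1}^\infty\exp\Big(-\int_{t_1}^{t_2}b\Big)h(t_2)\,dt_2\,dt_1
\]
solves $u_{tt}-bu_t=h$. The operator $\mathcal G$ preserves positivity, and $\mathcal G^m1\le(\int_t^\infty b^{-1})^m/m!$. So $\phi=\sum_m\nu^m\mathcal G^m1$ is a decreasing solution of $\phi=1+\nu\mathcal G\phi$, and $L(\phi Y)=0$.

The function $\mu=-\phi_t/\phi$ satisfies $0<\mu\le\nu/b$ and $\mu_t=\mu^2+b\mu-\nu$. Thus $\mu_t$ is the bounded solution of $\mu_{tt}=(2\mu+b)\mu_t+b_t\mu$. Integrating from infinity and using $0<b_t\le8b$, we get $-8\mu\le\mu_t\le0$. Hence $\mu\le\sqrt\nu\le3k$ everywhere, and $\mu\ge\nu/(\mu+b+8)\ge k/2$ where $b\le k$. The normalized weight $\hat\phi=\phi/\phi(t_0)$ therefore satisfies
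\begin{equation}\label{eq:weight}
e^{-3k(t-t_0)}\le\hat\phi(t)\le1,\qquad \hat\phi(\infty)\le k^{-k/5}.
\end{equation}

\subsection{The linear problem}
Put $\tilde w(z,\tau)=w(z/\sqrt\tau)$, so that $\widetilde{Lw}=(\partial_\tau+\Delta)(|z|^2\tilde w)$. For $m=0,2$, let $\|w\|_m$ be the $C^{m,1/2}$ norm of $w$ on $\{4\le|z|\le12\}$ plus the parabolic $C^{m,1/2}$ norm of $\tilde w$ on $\{6\le|z|\le8\}\times(0,1]$. By scaling, this also controls the parabolic norm on $\{5\le|z|\le9\}\times(0,\frac32]$. The functions $\mu$, $\mu_t$ and $\hat\phi_t$ are $O(\nu e^{-2t})$, and $\mu_{tt}=O(\nu)$. Therefore $\|\mu\|_0+\|\mu_t\|_0+\|\hat\phi\|_0\le Ck^2$.

\begin{lemma}\label{lem:lin}
There is a linear map $T$ with $L(\phi\,Th)=\phi h$ and $\|Th\|_2\le k^C\|h\|_0$.
\end{lemma}
\begin{proof}
Assume $\sup_t\|h\|_{L^2(S^3)}\le1$, and split $h$ according to the degree of spherical harmonics. On degrees below $2k$, the operator $\Delta_{S^3}+8$ has norm at most $\nu-1$. There we solve $u=\mathcal G\big(\phi h-(\Delta_{S^3}+8)u\big)$ by iteration from $0$. Each iterate has $L^2(S^3)$ norm at most $\nu\mathcal G\phi\le\phi$, and we put $w=u/\phi$.

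In terms of $w$, the equation is
\begin{equation}\label{eq:w}
Lw-2\mu w_t+\nu w=h .
\end{equation}
On degrees at least $2k$ we impose $w(t_0)=0$. There $\Delta_{S^3}+8+\nu\le0$, so $m=\|w\|_{L^2(S^3)}$ satisfies $m_{tt}-(b+2\mu)m_t\ge-1$ where it is positive. The barrier $2(1-e^{-t})$ shows that the Dirichlet problem on $[t_0,t_1]\times S^3$ is uniquely solvable, with $m\le2$. Letting $t_1\to\infty$ gives a bounded solution. It is unique because $t$ is an unbounded supersolution.

The sum $w=Th$ of the two parts solves \eqref{eq:w}. It has $\|w\|_{L^2(S^3)}\le3$, and its boundary value, being of degree less than $2k$, has $C^3$ norm at most $k^C$. Apply the elliptic Schauder estimates near $t_0$ and the interior parabolic estimates to $\tilde w$. They show first that $\|w\|_2<\infty$, and then that
\[
\|w\|_2\le C\big(\|h\|_0+k^2\|w_t\|_0+k^2\|w\|_0+k^C\big).
\]
The lemma follows from the interpolation inequality
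\[
\|w_t\|_0+\|w\|_0\le\theta\|w\|_2+C\theta^{-C}\sup_t\|w\|_{L^2(S^3)},\qquad 0<\theta<1.\qedhere
\]
\end{proof}

\subsection{The examples}
\begin{proof}[Proof of Theorem \ref{thm:stab}(b)]
We seek $u=\hat\phi w$ with
\[
w=e^{-k}Y+T\Big(\hat\phi^{-1}\mathcal Q\big(\partial^2(|z|^2\hat\phi w)\big)\Big).
\]
We have $\|\hat\phi^{-1}\partial^2(|z|^2\hat\phi w)\|_0\le k^C\|w\|_2$, and $\mathcal Q$ vanishes to second order. So on the ball $\|w\|_2\le e^{-k/2}$ the last term has norm at most $k^C\|w\|_2^2$ and Lipschitz constant at most $k^Ce^{-k/2}$. For large $k$ there is thus a solution with
\begin{equation}\label{eq:fix}
\|w-e^{-k}Y\|_2\le k^Ce^{-2k}.
\end{equation}

The potentials $|z|^2\tilde u$ are small in $C^{2,1/2}$ and solve a parabolic Monge--Amp\`ere equation in the time $-\tau$. Interior estimates bound all their derivatives up to $\tau=0$, uniformly in $k$. We obtain ends which are $K$-bounded for a fixed $K$ and asymptotic to cones $g_c$ with potentials $|z|^2(\frac14+u_\infty)$. Both $R$ and $f-Xf=-X\log(\omega^2/\omega_0^2)$ tend to zero at infinity. Hence the normalization in \eqref{eq:sol} holds, and
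\begin{equation}\label{eq:R}
R=f-Xf=-\tfrac14|z|^2(u_{tt}+2u_t).
\end{equation}

Let $J_c$ be the $g_c$-orthogonal almost complex structure obtained by normalizing the self-dual form $\operatorname{Re}(dz^1\wedge dz^2)$. By \eqref{eq:weight}, $|u_\infty|\le k^{-k/5}$. Interpolation with the uniform derivative bounds gives $\epsilon_k\le C\|u_\infty\|_{C^5}\le Ck^{-k/10}$. In particular
\begin{equation}\label{eq:k}
k\le C\log(1/\epsilon_k)/\log\log(1/\epsilon_k)
\end{equation}
whenever $\epsilon_k>0$.

Like $J_c$, the structure $J$ anticommutes with the parallel structure $I$. Thus $|P|=|[\Omega,J]|$ is a fixed positive multiple of $|\Rc|$. By \eqref{eq:fix} and \eqref{eq:R},
\[
R=-\tfrac14|z|^2\hat\phi\,\big(e^{-k}(\mu^2-\mu_t-2\mu)Y+O(k^Ce^{-2k})\big).
\]
Fix a nonzero cutoff $\chi\ge0$ supported in $\{2\rho<|z|<3\rho\}$. On its support $\mu\ge k/2$ for large $k$, so \eqref{eq:weight} gives $\int\chi|P|^2\ge e^{-C(\rho)k}$. On the other hand, $P_{ij}=\nabla_iA_j-\nabla_jA_i$ and $|\nabla P|\le C(1+|A|)$. Integration by parts gives
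\[
\int\chi|P|^2\le C(\rho)\big(\mathfrak d_k(\rho)+\mathfrak d_k(\rho)^2\big).
\]
So $\mathfrak d_k(\rho)\ge e^{-C(\rho)k}$. Part (a) now shows that $\epsilon_k>0$, and \eqref{eq:k} completes the proof.
\end{proof}

\section{The smooth part of the cone at infinity}\label{sec:cone}
From now on $(M^4,g,f)$ is a complete noncompact shrinker, and constants may depend on $M$. No K\"ahler hypothesis is used in this section.

\subsection{The associated flow}
We have $R\ge0$ \cite{Ch}, so $|X|\le\sqrt f$ and $X$ is complete. The function $f$ is proper, and $\vol\{f\le\rho^2\}\le C\rho^4$ for $\rho\ge1$ \cite{CZ}. Let $\psi_\tau$ be the flow of $X$ for time $-\log\tau$, and put $g_\tau=\tau\psi_\tau^*g$ and $F=F_\tau=\tau f\circ\psi_\tau$. Then $\partial_\tau g_\tau=2\Rc$ and, with respect to $g_\tau$,
\begin{equation}\label{eq:F}
\nabla F=X,\quad \nabla X=\tfrac12-\tau\Rc,\quad |X|^2=F-\tau^2R,\quad \partial_\tau F=\tau R=2-\Delta F.
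\end{equation}
It follows that $\frac{d}{d\tau}\int e^{-F}dV_\tau=(1-\tau)\int Re^{-F}dV_\tau$. (To justify this, write the first integral as $\tau^2\int e^{-\tau f}dV$, differentiate, and integrate by parts.) Hence
\begin{equation}\label{eq:Rint}
\int_0^{1/2}\!\!\int_MRe^{-F}\,dV_\tau\,d\tau<\infty .
\end{equation}

Let $\varrho(x,\tau)$ be the supremum of the $\rho$ for which $|\Omega|\le\rho^{-2}$ on the $g_\tau$-ball $B_\tau(x,\rho)$. For $\tau'>\tau$, let $d\nu_{x,\tau;\tau'}=H(x,\tau;\cdot,\tau')\,dV_{\tau'}$ be the conjugate heat kernel measure based at $(x,\tau)$. Its Nash entropy is
\[
\mathcal N_{x,\tau}(a)=-\int\log H\,d\nu_{x,\tau;\tau+a}-2\log(4\pi a)-2 .
\]
We use the following known results, none of which requires a curvature bound. Items (1)--(4) are from \cite{LW1,LW2}; item (2) combines the pseudolocality theorem \cite[Theorem 1.6]{LW2} with the noncollapsing implied by (1). Item (5) is the four-dimensional case of Bamler's structure theory for limits of constant entropy \cite[Sections 2 and 15]{Ba}. That theory is extended to the flows of complete shrinkers in \cite[Section 6]{LW2}.

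\begin{proposition}[\cite{Ba,LW1,LW2}]\label{prop:known}
There are $C<\infty$ and $\eta\in(0,1)$ such that the following hold.
\begin{enumerate}
\item For each $\tau$ and each compactly supported Lipschitz function $u$,
\[
\Big(\int u^4dV_\tau\Big)^{1/2}\le C\int(4|\nabla u|^2+Ru^2)\,dV_\tau.
\]
\item If $\varrho(x,\tau)\ge\rho\ge\sqrt\tau/\eta$, then $|\Omega|\le(\eta\rho)^{-2}$ on $B_\tau(x,\rho/2)\times(0,\tau]$.
\item Each $\nu_{x,\tau;\tau'}$ is a probability measure, and $\int H(x,\tau;z,\tau')\,dV_\tau(x)\le1$. If $\chi$ is bounded and $1$-Lipschitz for $g_{\tau'}$, then $x\mapsto\int\chi\,d\nu_{x,\tau;\tau'}$ is $1$-Lipschitz for $g_\tau$.
\item The function $\mathcal N_{x,\tau}$ is nonincreasing, with values in $[-C,0]$. If $\mathcal N_{x,\tau}(\rho^2)\ge-\eta$, then $\varrho(x,\tau)\ge\eta\rho$.
\item Suppose $\mathcal N_{x_i,\tau_i}(a\rho_i^2)\to W$ for every $a>0$. Then the flows $a\mapsto\rho_i^{-2}g_{\tau_i+a\rho_i^2}$ subconverge to the flow of a complete connected orbifold shrinker $(\hat M,\hat g,\hat f)$ with isolated singularities and entropy $W$. On compact subsets of the smooth part of the limit flow, the metrics converge smoothly, and the conjugate heat kernel measures converge smoothly to the probability measure proportional to $e^{-\hat f}dV_{\hat g}$.
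\end{enumerate}
\end{proposition}

Let $\Reg\subset M$ be the set of points having a neighborhood on which the curvature of $g_\tau$ stays bounded as $\tau\to0$. It is open and invariant under the flow of $X$. By Shi's estimates, $(g_\tau,F_\tau)$ converges locally smoothly on $\Reg$ to a limit $(g_0,F_0)$. The metric $g_0$ is real-analytic \cite{K3}, has $R\ge0$, and satisfies the Sobolev inequality (1). The volume growth bound gives
\begin{equation}\label{eq:finite}
\vol_0(\Reg\cap\{F_0<1\})<\infty.
\end{equation}
By \eqref{eq:F}, $\nabla\nabla F_0=\frac12g_0$ and $|\nabla F_0|^2=F_0$. So the zeros of $F_0$ are isolated, and each component of $\Reg\cap\{F_0>0\}$ is a cone $(0,\infty)\times\Sigma$ with radius $r_c=2\sqrt{F_0}$. We call the connected three-manifolds $\Sigma$ obtained in this way the \emph{links} of $M$. They may be incomplete.

\subsection{Cylindrical scales}
The use of $X$ to split a line from limits at infinity goes back to Naber \cite{Na}; see \cite{LW3} for the setting of unbounded curvature.

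\begin{lemma}\label{lem:cyl}
Suppose $F(x_i,\tau_i)\to F_*\in(0,1]$, $\sigma_i\to0$, $\tau_i\le\sigma_i^2$ and $\varrho(x_i,\tau_i)\le\sigma_i$. Then, along a subsequence, there are $\rho_i\to0$ with $\rho_i/\sigma_i\to\infty$ such that
\begin{enumerate}
\item[(i)] $\rho_i^{-4}\vol_{\tau_i}B_{\tau_i}(x_i,\rho_i)\to0$;
\item[(ii)] $\displaystyle\liminf_{i\to\infty}\int_{\tau_i}^{\tau_i+2\rho_i^2}\!\!\int Re^{-F}\,d\nu_{x_i,\tau_i;\tau}\,d\tau>\tfrac14$.
\end{enumerate}
\end{lemma}
\begin{proof}
The entropy is monotone and bounded. By the pigeonhole principle we can choose $\rho_i\in[\sigma_i^{1/2},\sigma_i^{1/4}]$ and a subsequence to which Proposition \ref{prop:known}(5) applies. By item (4), $W\le-\eta$, so $\hat M$ is not the Gaussian shrinker.

For $\zeta\in C_c^\infty(0,\infty)$, the function $(\partial_\tau+\Delta)\zeta(F)=2\zeta'+\zeta''|X|^2$ is bounded. Therefore
\[
\int\zeta(F)\,d\nu_{x_i,\tau_i;\tau_i+a\rho_i^2}\to\zeta(F_*)\qquad(a>0).
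\]
Also $\sqrt F$ is $\rho_i/2$-Lipschitz for the rescaled metrics. Hence $F\to F_*$ on compact subsets of the smooth part of each limit slice. On such a set, \eqref{eq:F} shows that the fields $\rho_iX$ have rescaled length tending to $\sqrt{F_*}$ and covariant derivative tending to zero. They subconverge to a nonzero parallel field $V$ on the smooth part of $\hat M$.

In an orbifold chart, $V$ extends across the origin and is fixed by the local group. This group acts freely on $S^3$, so it is trivial, and $\hat M$ is smooth. The soliton equation gives $V=2\nabla(V\hat f)$, so $\hat M=\RR\times N^3$. By the classification of three-dimensional shrinkers \cite{CCZ}, $N$ is a quotient of $S^3$ or $S^2\times\RR$. Thus $R\ge1/a$ on the limit slice at time $a$. By Fatou's lemma on $1\le a\le2$, the lower limit in (ii) is at least $e^{-1}\log2>\frac14$.

For (i), fix a small $a>0$ and put $\tau_i'=\tau_i+a\rho_i^2$. The limit slice is $(\hat M,a\hat g)$. Let $z_i$ converge to a minimum point of $\hat f$. For large $i$,
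\[
\nu_{x_i,\tau_i;\tau_i'}\big(B_{\tau_i'}(z_i,\rho_i)\big)\ge\tfrac34,\qquad \vol_{\tau_i'}B_{\tau_i'}(z_i,5\rho_i)\le Ca\rho_i^4 .
\]
Let $0\le\chi\le1$ be a $(4\rho_i)^{-1}$-Lipschitz function equal to $1$ on the first ball and to $0$ outside the second. By item (3), $\int\chi\,d\nu_{y,\tau_i;\tau_i'}\ge\frac12$ for all $y\in B_{\tau_i}(x_i,\rho_i)$. Integrating in $y$ and using (3) again, we get
\[
\tfrac12\vol_{\tau_i}B_{\tau_i}(x_i,\rho_i)\le\int\chi\,dV_{\tau_i'}\le Ca\rho_i^4 .
\]
Since $a$ is arbitrary, (i) follows.
\end{proof}

\subsection{Two consequences}
First, almost all of the volume at infinity lies where pseudolocality applies.

\begin{proposition}\label{prop:ae}
Let $S_\tau=\{F_\tau\le1,\ \varrho(\cdot,\tau)\le\sqrt\tau/\eta\}$. Then $\vol_\tau S_\tau\to0$ as $\tau\to0$.
\end{proposition}
\begin{proof}
Fix $\theta\in(0,\frac12)$. For small $\tau$, the set $\{F_\tau\le\theta\}$ has volume at most $C\theta^2$. By Lemma \ref{lem:cyl}(ii) and an argument by contradiction, for all small $\tau$ every other point $x\in S_\tau$ satisfies
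\[
\int_\tau^\theta\!\!\int Re^{-F}d\nu_{x,\tau;\tau'}\,d\tau'\ge\tfrac14.
\]
Integrate in $x$ and use Proposition \ref{prop:known}(3). This gives
\[
\limsup_{\tau\to0}\vol_\tau S_\tau\le C\theta^2+4\int_0^\theta\!\!\int Re^{-F}dV_{\tau'}\,d\tau' .
\]
By \eqref{eq:Rint}, the right side tends to zero with $\theta$.
\end{proof}

For a link $\Sigma$, let $\partial\Sigma$ be the complement of $\Sigma$ in its metric completion. For $p\in\partial\Sigma$, write $B(p,\rho)=\{y\in\Sigma:d(y,p)<\rho\}$.

\begin{proposition}\label{prop:density}
If $p\in\partial\Sigma$, then $\liminf_{\rho\to0}\rho^{-3}\vol B(p,\rho)=0$.
\end{proposition}
\begin{proof}
Suppose not. Take $x_i\in\Sigma=\{r_c=1\}$ with $d_i=d(x_i,p)\to0$. There is $c>0$ such that the $g_0$-ball of radius $\rho$ about $x_i$ in $\Reg$ has volume at least $c\rho^4$ for $3d_i\le\rho\le c$. For each $i$, exhaust the finitely many such balls of dyadic radius by compact sets. We can then choose $\tau_i\le d_i^4$ so small that $F(x_i,\tau_i)\to\frac14$ and
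\begin{equation}\label{eq:lower}
\vol_{\tau_i}B_{\tau_i}(x_i,\rho)\ge c'\rho^4\qquad(10d_i\le\rho\le c),
\end{equation}
with $c'>0$ independent of $i$.

For large $i$ we have $\varrho(x_i,\tau_i)\le10d_i$. Otherwise, by Proposition \ref{prop:known}(2), the ball $B_{\tau_i}(x_i,5d_i)$ would lie in $\Reg$, with $g_0=(1+o(1))g_{\tau_i}$ on it. The closed $g_0$-ball of radius $2d_i$ about $x_i$ would then be compact, and a Cauchy sequence representing $p$ would converge in $\Sigma$.

Now Lemma \ref{lem:cyl}(i), with $\sigma_i=10d_i$, contradicts \eqref{eq:lower}.
\end{proof}

\section{Global K\"ahlerity in dimension four}\label{sec:global}
We first locate a K\"ahler component of the cone.

\begin{lemma}\label{lem:comp}
If \eqref{eq:hyp} holds, then $M$ has a link $\Sigma$ such that the cone over its universal cover is K\"ahler.
\end{lemma}
\begin{proof}
The function $\kappa_\tau=\kappa\circ\psi_\tau$ is given by the formula for $\kappa$, with $g_\tau$ and $2\sqrt{F_\tau}$ in place of $g$ and $r$. On $\Reg$ it converges to the corresponding function $\kappa_0$. Put $\tau_i=r_i^{-2}$ and
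\[
G_i=\{F_{\tau_i}\le\tfrac14,\ \kappa_{\tau_i}\le\epsilon_i\}\setminus S_{\tau_i}.
\]
By \eqref{eq:hyp} and Proposition \ref{prop:ae}, $\vol_{\tau_i}G_i\ge\delta/2$ for large $i$. By pseudolocality, $G_i\subset\Reg$ and $|\Omega|\le1/\tau_i$ on $G_i\times(0,\tau_i]$. So $\vol_0G_i\ge c\delta$, and $F_0\le F_{\tau_i}\le\frac14$ on $G_i$. By \eqref{eq:finite}, the points lying in infinitely many $G_i$ form a set of positive measure. At these points $\kappa_0=0$.

Thus $\kappa_0$ vanishes on a set of positive measure in some component of the cone. Pass to its universal cover. Choose the orientation so that, on a set of positive measure, some minimizing $J$ is self-dual. Let $\Omega^+$ be the component of $\Omega$ with values in $\Lambda^+\subset\mathfrak{so}(4)$. On that set, the values of $\Omega^+$ and $\nabla\Omega^+$ together span at most a line. This is an analytic condition, so it holds everywhere.

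If $\Omega^+\equiv0$, then $\Lambda^+$ is flat and we are done. Otherwise $\Omega^+=\alpha\otimes J$ on an open set, where $\alpha\neq0$ and $J$ is a smooth orthogonal almost complex structure. Since $\nabla\Omega^+=\nabla\alpha\otimes J+\alpha\otimes\nabla J$ and $\nabla J\perp J$, we get $\nabla J=0$ there. A local parallel tensor on a simply connected analytic manifold extends globally \cite{No}.
\end{proof}

\begin{proposition}\label{prop:closed}
The link in Lemma \ref{lem:comp} is closed and has finite fundamental group.
\end{proposition}
\begin{proof}
On the universal cover of $\Sigma$, the Reeb field $\xi=J\partial_{r_c}$ is a unit Killing field with $|\nabla\xi|^2=2$. The Ricci tensor of the cone is $J$-invariant and annihilates $\partial_{r_c}$. Hence
\begin{equation}\label{eq:ric}
\Rc_\Sigma=2g_\Sigma+\tfrac12R\,(g_\Sigma-\xi^\flat\otimes\xi^\flat),
\end{equation}
where $R\ge0$ is the scalar curvature of the cone along $\Sigma$. By Myers's theorem, it suffices to prove that $\Sigma$ is complete.

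Suppose it is not, and let $d=\operatorname{dist}(\cdot,\partial\Sigma)$. The proof of the Hopf--Rinow theorem shows that $d(x)$ is the radius of the largest open ball on which $\exp_x$ is defined, and that closed balls about $x$ of smaller radius are compact. So from each $x$ there is a unit-speed geodesic $\gamma:[0,d(x))\to\Sigma$ converging to a point of $\partial\Sigma$, and $d(\gamma(t))=d(x)-t$. The functions $d(\gamma(t))+\operatorname{dist}(\gamma(t),\cdot)$ are upper barriers for $d$ at $x$. Therefore
\begin{equation}\label{eq:d}
|\nabla d|=1\ \text{ a.e.},\qquad \Delta d\le2/d\ \text{ as distributions}.
\end{equation}

\emph{Step 1: if $R\not\equiv0$, then $\nabla d\perp\xi$.} In this case \eqref{eq:ric} and analyticity determine $\xi$ up to sign. So $\xi$ is defined on a cover $\hat\Sigma\to\Sigma$ of degree at most two. We claim that its flow $\varphi_t$ is complete.

If not, after reversing $\xi$ if necessary, some small closed convex ball $\mathcal B\subset\hat\Sigma$ contains a point with finite forward existence time. The existence time is lower semicontinuous, so it attains its minimum $t_*$ over $\mathcal B$ at some $y$. As $t\nearrow t_*$, the projection of $\varphi_t(y)$ converges to a point $p\in\partial\Sigma$. For $t<t_*$, the map $\varphi_t$ is a Riemannian embedding of $\mathcal B$. If $t_*-t<\rho$, then $\varphi_t(\mathcal B\cap B(y,\rho))$ projects into $B(p,2\rho)$, at most two-to-one. Thus $\vol B(p,2\rho)\ge c\rho^3$ for all small $\rho$, contrary to Proposition \ref{prop:density}.

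So $\varphi_t$ is a group of isometries of $\hat\Sigma$. It preserves the domains of the exponential maps, and hence the lift of $d$.

\emph{Step 2: $\vol B(x,d(x))\ge c\,d(x)^3$ whenever $d(x)\le1$.} Let $\rho=d(x)/10$ and $\mathcal V=\vol B(x,\rho)$. By the Bishop--Gromov inequality, $\vol B(x,\rho/2)\ge\mathcal V/8$. Since $\Rc_\Sigma\ge0$, the local construction of Cheeger--Colding \cite[Theorem 6.33]{CC} gives a smooth function $0\le h\le1$, supported in $B(x,\rho)$ and equal to $1$ on $B(x,\rho/2)$, with $\rho|\nabla h|+\rho^2|\Delta h|\le C$. We shall find a Lipschitz function $u\ge0$ supported in $B(x,\rho)$ such that
\begin{equation}\label{eq:test}
\int_\Sigma u\ge c\rho^{-1}\mathcal V,\qquad \int_\Sigma\big(|\nabla u|^2+\rho^{-2}u^2+Ru^2\big)\le C\rho^{-4}\mathcal V .
\end{equation}

If $R\equiv0$, take $u=h/\rho$. Otherwise take $u=|\nabla h-\langle\nabla h,\xi\rangle\xi|$, which is well defined on $\Sigma$. Then $u\le C/\rho$ and $|\nabla u|\le|\nabla\nabla h|+C|\nabla h|$. By \eqref{eq:ric} and Bochner's formula,
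\[
\int\big(|\nabla\nabla h|^2+\tfrac12Ru^2\big)\le\int(\Delta h)^2\le C\rho^{-4}\mathcal V .
\]
This gives the second inequality in \eqref{eq:test}. By \eqref{eq:d}, $\dv(d^{-3}\nabla d)\le-d^{-4}$. Together with Step 1, this yields
\[
\int d^{-4}h\le\int d^{-3}\langle\nabla h,\nabla d\rangle\le\int d^{-3}u,
\]
which gives the first.

Apply the Sobolev inequality on $(\Reg,g_0)$ to $u\cdot\max(0,1-|r_c-1|/\rho)$. H\"older's inequality and \eqref{eq:test} give $\int_\Sigma u^4\ge c\rho^{-4}\mathcal V$, so we obtain
\[
(\rho^{-3}\mathcal V)^{1/2}\le C\rho^{-3}\mathcal V .
\]
Thus $\mathcal V\ge c\rho^3$, with $c$ independent of $x$.

\emph{Step 3.} Let $\gamma$ be one of the geodesics above and $p\in\partial\Sigma$ its endpoint. For small $\rho$, the ball $B(p,2\rho)$ contains the ball of radius $\rho$ about the point of $\gamma$ at which $d=\rho$. By Step 2, its volume is at least $c\rho^3$. This contradicts Proposition \ref{prop:density}.
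\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By \eqref{eq:hyp}, $M$ is noncompact. Let $\Sigma$ be the closed link just found. The set $[1,\infty)\times\Sigma\subset M$ has compact boundary, and it is closed because $f\ge F_0=r_c^2/4$ on it. There $\psi_\tau=\Theta_{1/\sqrt\tau}$, so its interior is an end asymptotic to the regular cone over $\Sigma$. A finite cover of this end is asymptotic to a K\"ahler cone. By \cite{K1}, or by Theorem \ref{thm:stab}(a) with $\epsilon=0$, the metric $g$ is K\"ahler on some open set.

We continue as in \cite[Section 4]{K1}. By analyticity the universal cover $\tilde M$ is K\"ahler \cite{No}. It is a finite cover \cite{Wy} and has one end \cite{MW1}. So $M$ also has one end, and the curvature of $\tilde M$ tends to zero at infinity. By \cite[Theorem E]{CDS}, a complete K\"ahler shrinker surface whose scalar curvature tends to zero is the Gaussian or the Feldman--Ilmanen--Knopf shrinker.

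It remains to show that the deck group $\Gamma$ is trivial. It acts freely on the minimum set of the lifted potential, which in the Gaussian case is a point. In the other case this set is the exceptional sphere, whose self-intersection is $-1$, so $\Gamma$ preserves the orientation of $\tilde M$. The quotient of the sphere is then a closed surface in an oriented four-manifold. Its normal Euler number $e$ is an integer, and $|\Gamma|\,e=-1$. Hence $M=\tilde M$.
\end{proof}

\begin{thebibliography}{MW2}
\bibitem[Ba]{Ba} R. H. Bamler, \textit{Structure theory of non-collapsed limits of Ricci flows}, {\tt arXiv:2009.03243}.
\bibitem[Be]{Be} J. Bernstein, \textit{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, Amer. J. Math. {\bf 142} (2020).
\bibitem[CCZ]{CCZ} H.-D. Cao, B.-L. Chen, and X.-P. Zhu, \textit{Recent developments on Hamilton's Ricci flow}, Surv. Differ. Geom. {\bf 12} (2008), 47--112.
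\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, \textit{On complete gradient shrinking Ricci solitons}, J. Diff. Geom. {\bf 85} (2010), 175--185.
\bibitem[CC]{CC} J. Cheeger and T. H. Colding, \textit{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. {\bf 144} (1996), 189--237.
\bibitem[Ch]{Ch} B.-L. Chen, \textit{Strong uniqueness of the Ricci flow}, J. Diff. Geom. {\bf 82} (2009), 363--382.
\bibitem[CDS]{CDS} R. J. Conlon, A. Deruelle, and S. Sun, \textit{Classification results for expanding and shrinking gradient K\"ahler--Ricci solitons}, Geom. Topol. {\bf 28} (2024), 267--351.
\bibitem[FIK]{FIK} M. Feldman, T. Ilmanen, and D. Knopf, \textit{Rotationally symmetric shrinking and expanding gradient K\"ahler--Ricci solitons}, J. Diff. Geom. {\bf 65} (2003), 169--209.
\bibitem[Ka]{Ka} T. Kato, \textit{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. {\bf 12} (1959), 403--425.
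\bibitem[K1]{K1} B. Kotschwar, \textit{K\"ahlerity of shrinking gradient Ricci solitons asymptotic to K\"ahler cones}, {\tt arXiv:1701.08486}.
\bibitem[K2]{K2} B. Kotschwar, \textit{Ricci flow and the holonomy group}, J. Reine Angew. Math. {\bf 690} (2014).
\bibitem[K3]{K3} B. Kotschwar, \textit{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. {\bf 45} (2013), 153--158.
\bibitem[KW]{KW} B. Kotschwar and L. Wang, \textit{Rigidity of asymptotically conical shrinking gradient Ricci solitons}, J. Diff. Geom. {\bf 100} (2015), 55--108.
\bibitem[LW1]{LW1} Y. Li and B. Wang, \textit{Heat kernel on Ricci shrinkers}, Calc. Var. Partial Differential Equations {\bf 59} (2020), Paper 194.
\bibitem[LW2]{LW2} Y. Li and B. Wang, \textit{Heat kernel on Ricci shrinkers (II)}, Acta Math. Sci. Ser. B {\bf 44} (2024).
\bibitem[LW3]{LW3} Y. Li and B. Wang, \textit{On K\"ahler Ricci shrinker surfaces}, {\tt arXiv:2301.09784}.
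\bibitem[LYZ]{LYZ} Y. Li, L. Yan, and W. Zhang, \textit{On the geometry of asymptotically conical Ricci shrinkers (I): weighted analysis}, {\tt arXiv:2610.39814}.
\bibitem[LZ]{LZ} Y. Li and J. Zhang, \textit{Scalar curvature bounds and tangent cones for K\"ahler--Ricci shrinkers}, {\tt arXiv:2610.05643}.
\bibitem[MW1]{MW1} O. Munteanu and J. Wang, \textit{Topology of K\"ahler Ricci solitons}, J. Diff. Geom. {\bf 100} (2015), 109--128.
\bibitem[MW2]{MW2} O. Munteanu and J. Wang, \textit{Structure at infinity for shrinking Ricci solitons}, {\tt arXiv:1606.01861}.
\bibitem[Na]{Na} A. Naber, \textit{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. {\bf 645} (2010), 125--153.
\bibitem[No]{No} K. Nomizu, \textit{Recent development in the theory of connections and holonomy groups}, Advances in Math. {\bf 1} (1961), 1--49.
\bibitem[W]{Wy} W. Wylie, \textit{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. {\bf 136} (2008), 1803--1806.
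\end{thebibliography}
\end{document}
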